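\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,setspace,natbib}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\de}{\mathop{}\!\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\BV}{\mathbf{V}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\oV}{\overline{V}}
\newcommand{\uV}{\underline{V}}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{A Direct Proof of the Bounds of Mediated Communication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\onehalfspacing
\maketitle

\begin{abstract}
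Corrao and Dai determine when a mediator helps a sender whose payoff does not depend on the state. We give a short, elementary proof of their characterization by directional improvability, at its full strength. The proof works with obedient measures on states and actions of arbitrary total mass. For these measures the sender's incentive constraint is one vector equation, and the two halves of the theorem read that equation in opposite directions. No measurable selection, extreme-point theorem, or optimal mechanism is needed. The same equation gives their zero-covariance theorem and their comparison of mediation with persuasion in a few lines each. An example shows that the necessity of directional improvability does not extend to infinitely many states.
\end{abstract}

\noindent JEL codes: D82, D83

\noindent Keywords: Mediation; cheap talk; transparent motives; obedience

\section{Introduction}

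A seller who knows more than her customers, or a lobbyist who knows more than a regulator, often speaks through an intermediary. The intermediary cannot check what she says, but it can commit to a rule for passing her words on. Its power thus lies between two benchmarks. Under cheap talk \citep{CS82}, nobody commits. Under Bayesian persuasion \citep{KG11}, the rule is applied to the true state.

\citet{CD26} locate mediation between these benchmarks when the sender cares only about the receiver's action. Their first theorem describes mediation by a zero covariance between the receiver's belief and the sender's value. Their second says that mediation reaches the persuasion value only if cheap talk does. Their third, which is our main target, ties the gain from mediation to \emph{directional improvability}: on some ray from the prior, cheap talk can do better at a nearer belief and worse at a farther one.

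This paper proves all three theorems from one equation. Let $\pi$ be a measure on states and actions, let $u$ be the sender's payoff, and let square brackets denote the marginal on states. At prior $p$, all reports give the sender the same payoff $t$ exactly when
\[
[u\pi]=t\,p .
\]
We are free to choose the origin of $u$. If we place it below all payoffs, the equation says that $u\pi/t$ is feasible for persuasion, and the second theorem follows. If we place it at the cheap-talk value and split $u$ into its positive and negative parts, the equation becomes
\[
[u_+\pi]=t\,p+[u_-\pi].
\]
For $t>0$ this puts a favorable belief between the prior and an unfavorable belief, which is directional improvability. Conversely, dividing cheap-talk outcomes at two such beliefs by the sizes of their payoffs lets us solve the equation with $t>0$.

The simplification comes from never leaving the space of outcomes. Corrao and Dai first translate the game into a program over distributions of beliefs and values. They then show that the program has a finitely supported solution, and translate back by measurable selection. We replace these steps with two elementary facts: obedience is linear, and a convex set in $\R^d$ contains the mean of any random vector that lies in it. The zero-covariance theorem becomes a by-product.

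\paragraph{Literature review}
The description of mediation by linear incentive constraints is due to \citet{M82} and \citet{F86}. \citet{S21} uses the multipliers on these constraints to characterize the sender's best mediation plan. Our pair $([\pi],[u\pi])$ records a prior and the payoffs of the sender's types. At a fixed prior, the set of such payoff profiles is the Bayes welfare set of \citet{DS24}, and Lemma~\ref{lem:obedient}(ii) below is a version of their convex-hull description of it.

For cheap talk we rely on \citet{LR20}, who build on \citet{AH03}. Their characterization of equilibrium payoffs supplies the objects in which directional improvability is stated. It is our Lemma~\ref{lem:LR}, and we include a proof that uses their idea of moving posteriors toward the prior. Recent comparisons of mediated and direct communication in other environments include \citet{DM26} and \citet{WZ26}.

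The closest work is \citet{CD26}, whose June 2026 version contains the simplest earlier proofs that we know. Theorems~\ref{thm:impl}--\ref{thm:md} are theirs and carry their numbers. We also keep three of their ideas: tilting probabilities toward high payoffs, averaging beliefs with gains and losses as weights, and mixing three cheap-talk equilibria. Our contribution is to show that these ideas apply directly to unnormalized outcomes, where the supporting theory is no longer needed. The counterexample with infinitely many states appears to be new.

\paragraph{Outline of the paper}
Section~\ref{sec:example} runs the argument on a numerical example. Section~\ref{sec:model} sets up the model, and Section~\ref{sec:approach} derives the basic equation. Section~\ref{sec:compare} states the comparisons, and Section~\ref{sec:discussion} contrasts the two proofs. Appendix~\ref{app:proofs} contains the proofs, and Appendix~\ref{app:infinite} treats infinite state spaces.

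\section{Illustration: Counting Cases on a Platform}\label{sec:example}

Take the platform example of \citet{CD26}. There are two states, and $\mu$ is the probability of state $1$. A seller can sell two units when $\mu\le 1/3$, three when $1/3\le\mu\le 2/3$, and one when $\mu\ge 2/3$. Let the prior odds of state $0$ to state $1$ be $5:1$. Cheap talk then yields two units. We describe a mechanism by numbers of equally likely cases and normalize only at the end.

\begin{center}
\begin{tabular}{lcccc}
\toprule
Message & Cases in states $(0,1)$ & Posterior & Units sold & Gain\\
\midrule
Favorable & $(10,5)$ & $1/3$ & $3$ & $+1$\\
Unfavorable & $(0,3)$ & $1$ & $1$ & $-1$\\
Neutral & $(30,0)$ & $0$ & $2$ & $0$\\
\bottomrule
\end{tabular}
\end{center}

The first two rows make the total gain, $(10,5)-(0,3)=(10,2)$, proportional to the prior. The third leaves the gain alone and brings the number of cases to $(40,8)$, which is also proportional to the prior. Each report therefore gains $10/40=2/8=1/4$. The seller is willing to tell the truth, and she sells $9/4$ units on average.

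Now multiply each row by the number of units sold. No posterior moves, and the new total $(90,18)$ is again proportional to the prior. A platform that verifies the state can use this new table, which sells $43/18>9/4$ units. These two calculations are the proofs of Theorem~\ref{thm:md}(1) and Theorem~\ref{thm:bp} in a special case.

\section{The Model}\label{sec:model}

A sender observes a state $\omega$ in a finite set $\Omega$ with $n$ elements. The prior $p$ has full support. A receiver chooses an action $a$ in a compact metric space $A$. The payoffs $u(a)$ of the sender and $u_R(\omega,a)$ of the receiver are continuous. Let $\BV(\mu)=[\uV(\mu),\oV(\mu)]$ be the set of sender payoffs from mixed best replies to the belief $\mu\in\Delta(\Omega)$. By the maximum theorem, $\oV$ is upper semicontinuous and $\uV$ is lower semicontinuous.

Let $\pi$ be a finite nonnegative Borel measure on $\Omega\times A$, of any total mass, and let $\pi^a\in\Delta(\Omega)$ be the conditional distribution of the state given $a$. Call $\pi$ \emph{obedient} if $a$ is a best reply to $\pi^a$ for $\pi$-almost every $a$. In that case $u(a)\in\BV(\pi^a)$ almost everywhere. A \emph{communication equilibrium (CE) outcome} is an obedient probability measure whose marginal on $\Omega$ is $p$ and which is \emph{honest}:
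\[
\E_\pi[u\mid\omega]\ge\E_\pi[u\mid\omega']\qquad\text{for all }\omega,\omega'\in\Omega .
\]
The mediation value $\VV_{MD}(p)$ is the supremum of $\E_\pi[u]$ over CE outcomes.

\paragraph{Cheap talk and Bayesian persuasion}
The persuasion value $\VV_{BP}(p)$ is the same supremum without honesty. Under cheap talk, the sender must be indifferent among the messages she uses. Like Corrao and Dai, we use the resulting standard description of equilibrium payoffs \citep{AH03,LR20}: a number $t$ is a \emph{cheap-talk payoff at} $q\in\Delta(\Omega)$ if some random belief $\mu$ with mean $q$ satisfies $t\in\BV(\mu)$ almost surely. The value $\VV_{CT}(p)$ is the supremum of the cheap-talk payoffs at $p$.

\emph{Verifiability is valuable} at $p$ if $\VV_{BP}(p)>\VV_{MD}(p)$, and \emph{mediation is valuable} at $p$ if $\VV_{MD}(p)>\VV_{CT}(p)$.

\section{Outcome-based Approach to Mediation}\label{sec:approach}

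For continuous $f:A\to\R$, let $f\pi$ be the signed measure with density $f(a)$ with respect to $\pi$, and let $[f\pi]\in\R^\Omega$ be its marginal on $\Omega$. Conditioning on the action gives
\begin{equation}\label{eq:mean}
[f\pi]=\int f(a)\,\pi^a\de\pi(\omega,a).
\end{equation}
If $[\pi]=p$, the $\omega$-coordinate of $[u\pi]$ is $p(\omega)\,\E_\pi[u\mid\omega]$. Honesty says that these conditional expectations are all equal. Hence an obedient $\pi$ is a CE outcome with payoff $t$ if and only if
\begin{equation}\label{eq:CE}
[\pi]=p\qquad\text{and}\qquad[u\pi]=t\,p. \tag{CE}
\end{equation}

\begin{lemma}\label{lem:obedient}
\leavevmode
\begin{itemize}
\item[(i)] Obedience is preserved by sums, by weak limits, and by multiplication by nonnegative continuous functions of $a$.
\item[(ii)] If $(\mu,v)$ is a random point of $\Gr(\BV)$, then some obedient probability measure $\pi$ has $[\pi]=\E[\mu]$ and $[u\pi]=\E[v\mu]$.
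\end{itemize}
\end{lemma}

For constant $v$, part (ii) is the familiar fact that a mediator can imitate cheap talk. In particular, $\VV_{CT}(p)\le\VV_{MD}(p)\le\VV_{BP}(p)$. For general $v$, it gives the belief-based description of mediation.

\begin{theorem}[Corrao and Dai]\label{thm:impl}
If $\pi$ is a CE outcome, then the law $\eta$ of $(\mu,v)=(\pi^a,u(a))$ satisfies
\[
\E_\eta[\mu]=p,\qquad \eta(\Gr(\BV))=1,\qquad \Cov_\eta[v,\mu]=\mathbf 0 .
\]
For every $\eta\in\Delta(\Delta(\Omega)\times\R)$ with these three properties, some CE outcome gives the sender $\E_\eta[v]$.
\end{theorem}

\section{Comparison of communication protocols}\label{sec:compare}

\subsection{Valuable verifiability}

\begin{theorem}[Corrao and Dai]\label{thm:bp}
$\VV_{BP}(p)>\VV_{MD}(p)$ if and only if $\VV_{BP}(p)>\VV_{CT}(p)$.
\end{theorem}

When $u>0$, reweighting a CE outcome by $u$ changes neither the posteriors nor, by \eqref{eq:CE}, the prior. It raises the sender's expected payoff unless her payoff is already constant, and a constant payoff needs no mediator.

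\subsection{Valuable mediation}

Let $\oV_{CT}$ be the smallest quasiconcave function above $\oV$, let $\uV_{CT}$ be the largest quasiconvex function below $\uV$, and put $\BV_{CT}(q)=[\uV_{CT}(q),\oV_{CT}(q)]$.

\begin{lemma}[Lipnowski and Ravid]\label{lem:LR}
The set of cheap-talk payoffs at any $q\in\Delta(\Omega)$ is $\BV_{CT}(q)$. In particular, $\VV_{CT}(p)=\oV_{CT}(p)$.
\end{lemma}

Write $(\mu,\mu')$ and $(\mu,\mu']$ for the sets of beliefs $(1-\lambda)\mu+\lambda\mu'$ with $\lambda\in(0,1)$ and $\lambda\in(0,1]$, respectively. The next two definitions come from \citet{CD26}.

\begin{definition}
The \emph{cheap talk hull} $H^*(p)$ consists of the beliefs $\mu$ such that $p\in(\mu^0,\mu]$ for some belief $\mu^0$ with $\oV_{CT}(p)\in\BV_{CT}(\mu^0)$. \emph{Full dimensionality} holds at $p$ if $H^*(p)=\Delta(\Omega)$.
\end{definition}

\begin{definition}\label{def:improvable}
Cheap talk is \emph{directionally improvable} at $p$ if there are beliefs $\mu^\pm$ and values $v^\pm\in\BV_{CT}(\mu^\pm)$ with
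\[
\mu^+\in(p,\mu^-)\qquad\text{and}\qquad v^+>\oV_{CT}(p)>v^- .
\]
It is \emph{hull-directionally improvable} if they can be chosen with $\mu^-\in H^*(p)$.
\end{definition}

\begin{theorem}[Corrao and Dai]\label{thm:md}
At the prior $p$:
\begin{itemize}
\item[(1)] Hull-directional improvability implies that mediation is valuable.
\item[(2)] Mediation is valuable only if cheap talk is directionally improvable.
\end{itemize}
Under full dimensionality, directional improvability is therefore necessary and sufficient for mediation to be valuable.
\end{theorem}

\paragraph{Intuition of Theorem \ref{thm:md}.}
Measure payoffs from the cheap-talk value. The condition $\mu^+\in(p,\mu^-)$ says that a positive multiple of $\mu^+$, less a positive multiple of $\mu^-$, is a positive multiple of $p$. The second equation in \eqref{eq:CE}, with $t>0$, says the same of the sender's gains and losses. We pass from outcomes to beliefs by multiplying by the size of the payoff, and back by dividing. On the way back we must also meet the first equation in \eqref{eq:CE}. The hull condition lets us do so with an outcome of payoff zero, which does not disturb the second equation.

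\section{Discussion of the proof}\label{sec:discussion}

\paragraph{What is no longer needed}
In \citet{CD26}, Theorem~\ref{thm:md} rests on the results of \citet{LR20} and on three results of their own.
\begin{itemize}
\item Their Theorem 1 turns a distribution of beliefs and values into a mechanism. It uses a measurable selection of mixed best replies, a composition of kernels, and the measurable maximum theorem. Here the mechanism is a sum of three obedient measures.
\item Their Remark 1 provides an optimal distribution with finite support. It uses weak compactness, Bauer's maximum principle, and the theorem of \citet{W88} on extreme points of moment sets. Here any CE outcome that beats cheap talk will do, whatever its support.
\item Their Lemma 2 extends the Lipnowski--Ravid theorem to strict inequalities. Here it is enough that $\{\oV_{CT}>0\}$ and $\{\uV_{CT}<0\}$ are convex, which holds by definition.
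\end{itemize}
In their place stand Lemmas~\ref{lem:obedient} and~\ref{lem:convex}, each proved in a few lines. Postponing normalization also separates the two constraints in \eqref{eq:CE}, so the sign of the gain can be read off without computing any probabilities.

\paragraph{General value correspondences}
Corrao and Dai also allow $\BV$ to be any Kakutani correspondence. Our proofs cover this case. Take $A=\Gr(\BV)$, $u(\nu,v)=v$, and the quadratic score $u_R(\omega,(\nu,v))=-\|\nu-\delta_\omega\|^2$ of \citet{B50}. The best replies to $\mu$ are the actions with $\nu=\mu$, so this game has value correspondence $\BV$.

\paragraph{Finitely many states}
Corrao and Dai extend Theorems~\ref{thm:impl}, \ref{thm:bp}, and~\ref{thm:md}(1) to compact metric state spaces. Our proofs give these extensions too (Proposition~\ref{prop:extend}). Theorem~\ref{thm:md}(2) is different, because it takes means in convex sets that need not be closed. That step requires finite dimension, and the conclusion itself can fail with countably many states (Proposition~\ref{prop:counter}).

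\begingroup
\small
\begin{spacing}{0.95}
\begin{thebibliography}{99}

\bibitem[Aumann and Hart(2003)]{AH03}
\textsc{Aumann, R. J. and S. Hart} (2003): ``Long Cheap Talk,'' \emph{Econometrica}, 71, 1619--1660.

\bibitem[Brier(1950)]{B50}
\textsc{Brier, G. W.} (1950): ``Verification of Forecasts Expressed in Terms of Probability,'' \emph{Monthly Weather Review}, 78, 1--3.

\bibitem[Corrao and Dai(2026)]{CD26}
\textsc{Corrao, R. and Y. Dai} (2026): ``The Bounds of Mediated Communication,'' arXiv:2303.06244, version of June 2026; first posted March 2023.

\bibitem[Crawford and Sobel(1982)]{CS82}
\textsc{Crawford, V. P. and J. Sobel} (1982): ``Strategic Information Transmission,'' \emph{Econometrica}, 50, 1431--1451.

\bibitem[Dai and Merotto(2026)]{DM26}
\textsc{Dai, Y. and A. Merotto} (2026): ``When Is Mediated Communication Possible?'' arXiv:2611.10300.

\bibitem[Doval and Smolin(2024)]{DS24}
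\textsc{Doval, L. and A. Smolin} (2024): ``Persuasion and Welfare,'' \emph{Journal of Political Economy}, 132, 2451--2487.

\bibitem[Forges(1986)]{F86}
\textsc{Forges, F.} (1986): ``An Approach to Communication Equilibria,'' \emph{Econometrica}, 54, 1375--1385.

\bibitem[Kamenica and Gentzkow(2011)]{KG11}
\textsc{Kamenica, E. and M. Gentzkow} (2011): ``Bayesian Persuasion,'' \emph{American Economic Review}, 101, 2590--2615.

\bibitem[Lipnowski and Ravid(2020)]{LR20}
\textsc{Lipnowski, E. and D. Ravid} (2020): ``Cheap Talk with Transparent Motives,'' \emph{Econometrica}, 88, 1631--1660.

\bibitem[Myerson(1982)]{M82}
\textsc{Myerson, R. B.} (1982): ``Optimal Coordination Mechanisms in Generalized Principal--Agent Problems,'' \emph{Journal of Mathematical Economics}, 10, 67--81.

\bibitem[Pfanzagl(1974)]{P74}
\textsc{Pfanzagl, J.} (1974): ``Convexity and Conditional Expectations,'' \emph{Annals of Probability}, 2, 490--494.

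\bibitem[Rubin and Wesler(1958)]{RW58}
\textsc{Rubin, H. and O. Wesler} (1958): ``A Note on Convexity in Euclidean $n$-Space,'' \emph{Proceedings of the American Mathematical Society}, 9, 522--523.

\bibitem[Salamanca(2021)]{S21}
\textsc{Salamanca, A.} (2021): ``The Value of Mediated Communication,'' \emph{Journal of Economic Theory}, 192, 105191.

\bibitem[Whitmeyer and Zhang(2026)]{WZ26}
\textsc{Whitmeyer, M. and K. Zhang} (2026): ``Mediated Disclosure,'' arXiv:2610.36490.

\bibitem[Winkler(1988)]{W88}
\textsc{Winkler, G.} (1988): ``Extreme Points of Moment Sets,'' \emph{Mathematics of Operations Research}, 13, 581--587.

\end{thebibliography}
\end{spacing}
\endgroup

\appendix
\section{Appendix}\label{app:proofs}

\subsection{Preliminaries}

The following fact is classical; see \citet{RW58} and \citet{P74}.

\begin{lemma}\label{lem:convex}
If an integrable random vector $X$ lies almost surely in a convex set $C\subseteq\R^d$, closed or not, then $\E[X]\in C$.
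\end{lemma}

\begin{proof}
Use induction on $d$, the case $d=0$ being trivial. Translate so that $\E[X]=0$, and suppose $0\notin C$. Then some nonzero linear functional $\ell$ is nonnegative on $C$. Since $\ell(X)\ge0$ has mean zero, $X\in C\cap\ker\ell$ almost surely. The induction hypothesis gives $0\in C\cap\ker\ell$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:obedient}]
(i) A measure $\pi$ is obedient if and only if
\[
\int f(a)\,\bigl(u_R(\omega,a)-u_R(\omega,b)\bigr)\de\pi(\omega,a)\ge0
\]
for all $b\in A$ and all continuous $f\ge0$. Indeed, for fixed $b$ these inequalities say that almost every $a$ is at least as good as $b$ under $\pi^a$, and by continuity it suffices to check a countable dense set of $b$. All three operations preserve this family of inequalities.

(ii) By (i), the set $K$ of pairs $([\pi],[u\pi])$ with $\pi$ an obedient probability measure is convex. If $v\in\BV(\mu)$, then the product of $\mu$ with a mixed best reply of payoff $v$ is obedient, so $(\mu,v\mu)\in K$. Apply Lemma~\ref{lem:convex} to $K$.
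\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:LR}]
The closed sets $U_t=\{\oV\ge t\}$ and $L_t=\{\uV\le t\}$ cover $\Delta(\Omega)$. By Lemma~\ref{lem:convex}, $t$ is a cheap-talk payoff at $q$ if and only if $q\in\co(U_t\cap L_t)$.

Let $\varphi(q)$ be the maximum of $\min_i\oV(\mu_i)$ over $n$-tuples of beliefs whose convex hull contains $q$. It is attained by compactness and upper semicontinuity. Carath\'eodory's theorem gives $\{\varphi\ge t\}=\co U_t$ for every $t$, so $\varphi$ is the smallest quasiconcave function above $\oV$. Thus $\{\oV_{CT}\ge t\}=\co U_t$, and likewise $\{\uV_{CT}\le t\}=\co L_t$. It remains to show that
\[
\co(U_t\cap L_t)=\co U_t\cap\co L_t .
\]

The left side is contained in the right. Let $q$ lie in the right side but not in $U_t\cap L_t$. By symmetry, assume $q\in L_t\setminus U_t$. Write $q$ as a convex combination $\sum_i\alpha_i\mu_i$ with $\mu_i\in U_t$. The segment from $q$ to $\mu_i$ is connected and meets both closed sets. It therefore contains a point $\nu_i=q+c_i(\mu_i-q)$ of $U_t\cap L_t$, and $c_i>0$ because $q\notin U_t$. Then $\sum_i(\alpha_i/c_i)(\nu_i-q)=0$, so $q$ is a convex combination of the $\nu_i$.
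\end{proof}

\subsection{Proofs}

Adding a constant to $u$ shifts all values by that constant. It changes neither the CE outcomes, nor $H^*(p)$, nor improvability. We use this freely.

\begin{proof}[Proof of Theorem \ref{thm:impl}]
Let $\pi$ be a CE outcome with payoff $t$. Obedience gives $\eta(\Gr(\BV))=1$. By \eqref{eq:mean} and \eqref{eq:CE}, $\E_\eta[\mu]=p$ and $\E_\eta[v\mu]=tp=\E_\eta[v]\,\E_\eta[\mu]$. Conversely, given $\eta$, Lemma~\ref{lem:obedient}(ii) yields an obedient $\pi$ with $[\pi]=p$ and $[u\pi]=\E_\eta[v\mu]=\E_\eta[v]\,p$. This is \eqref{eq:CE} with $t=\E_\eta[v]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bp}]
Normalize $u>0$. Since the three values are ordered, it suffices to show that if $\VV_{MD}(p)=\VV_{BP}(p)=t$, then $t$ is a cheap-talk payoff at $p$. By Lemma~\ref{lem:obedient}(i) and \eqref{eq:CE}, the CE outcomes form a closed subset of the weakly compact set $\Delta(\Omega\times A)$, so some CE outcome $\pi$ attains $t$. The measure $u\pi/t$ is obedient and has marginal $p$. It is therefore feasible for persuasion, and
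\[
t\ \ge\ \frac{\E_\pi[u^2]}{t}\ =\ t+\frac{\Var_\pi[u]}{t}.
\]
Hence $t=u(a)\in\BV(\pi^a)$ almost surely. Since $\pi^a$ has mean $p$, the number $t$ is a cheap-talk payoff at $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:md}]
Normalize $\oV_{CT}(p)=0$, so that $\VV_{CT}(p)=0$ by Lemma~\ref{lem:LR}.

\medskip\noindent\textbf{First statement.}
We are given $v^\pm\in\BV_{CT}(\mu^\pm)$ and $0\in\BV_{CT}(\mu^0)$, with $v^+>0>v^-$ and
\[
\mu^+=(1-\lambda)p+\lambda\mu^-,\qquad p=(1-\theta)\mu^0+\theta\mu^-
\]
for some $\lambda\in(0,1)$ and $\theta\in(0,1]$. By Lemmas~\ref{lem:LR} and~\ref{lem:obedient}(ii), there are obedient $\pi^+,\pi^-,\pi^0$ with marginals $\mu^+,\mu^-,\mu^0$ such that $[u\pi^\pm]=v^\pm\mu^\pm$ and $[u\pi^0]=0$. For every $\gamma\ge0$, the measure
\[
\rho=\frac{\pi^+}{v^+}+\lambda\frac{\pi^-}{|v^-|}+\gamma\pi^0
\]
is obedient and satisfies $[u\rho]=\mu^+-\lambda\mu^-=(1-\lambda)p$. Its marginal is $\alpha p+\beta\mu^-+\gamma\mu^0$, where $\alpha,\beta>0$ do not depend on $\gamma$. Choosing $\gamma=\beta(1-\theta)/\theta$ makes the marginal equal to $mp$, with $m=\alpha+\beta/\theta>0$. By \eqref{eq:CE}, $\rho/m$ is a CE outcome with payoff $(1-\lambda)/m>0$.

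\medskip\noindent\textbf{Second statement.}
Let $\pi$ be any CE outcome with payoff $t>0$. Put $u_\pm=\max\{\pm u,0\}$ and $m^\pm=\E_\pi[u_\pm]$, so that $m^+=t+m^->0$. By \eqref{eq:mean}, the belief $\mu^+=[u_+\pi]/m^+$ is the mean of $\pi^a$ under the probability measure $u_+\pi/m^+$. Under that measure, $\oV_{CT}(\pi^a)\ge u(a)>0$ almost surely. The set $\{\oV_{CT}>0\}$ is convex, so Lemma~\ref{lem:convex} gives $\oV_{CT}(\mu^+)>0$. In particular, $\mu^+\ne p$. By \eqref{eq:CE},
\[
(t+m^-)\,\mu^+=t\,p+[u_-\pi],
\]
and so $m^->0$. The same argument, applied to $u_-$ and $\{\uV_{CT}<0\}$, shows that $\mu^-=[u_-\pi]/m^-$ has $\uV_{CT}(\mu^-)<0$. The display now says that $\mu^+\in(p,\mu^-)$. Definition~\ref{def:improvable} holds with $v^+=\oV_{CT}(\mu^+)$ and $v^-=\uV_{CT}(\mu^-)$.

\medskip
Under full dimensionality, the requirement $\mu^-\in H^*(p)$ is automatic, so the two statements give the equivalence.
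\end{proof}

\section{Infinite state space}\label{app:infinite}

Let $\Omega$ now be a compact metric space that is the support of $p$. As in \citet{CD26}, honesty means that $\E_\pi[u\mid\omega]$ is $p$-almost surely constant, and means of measures are defined by integrating continuous functions on $\Omega$. Here $\BV_{CT}(q)$ denotes the set of cheap-talk payoffs at $q$, and $\oV_{CT}(q)$ denotes its supremum.

\begin{proposition}\label{prop:extend}
Theorems~\ref{thm:impl}, \ref{thm:bp}, and~\ref{thm:md}(1) hold in this setting.
\end{proposition}

\begin{proof}
Read $[f\pi]$ as a signed measure on $\Omega$. Then \eqref{eq:mean}, \eqref{eq:CE}, and Lemma~\ref{lem:obedient}(i) are unchanged, and Lemma~\ref{lem:LR} has become a definition. In the proof of Lemma~\ref{lem:obedient}(ii), the set $K$ is convex and weak$^*$ compact, being a continuous linear image of the set of obedient probability measures. It is therefore an intersection of weak$^*$ closed half-spaces. Each of these contains every value of $(\mu,v\mu)$, and hence its mean. The three proofs make no other use of Lemma~\ref{lem:convex} or of finiteness.
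\end{proof}

\begin{proposition}\label{prop:counter}
There is a game with a countable compact state space in which mediation is valuable at $p$ but cheap talk is not directionally improvable at $p$.
\end{proposition}

\begin{proof}
Let $\Omega=\N\cup\{\infty\}$ be the one-point compactification of $\N=\{1,2,\dots\}$. Define beliefs with no mass at $\infty$ by
\[
p(k)=2^{-k},\qquad y(k)=3\cdot4^{-k},\qquad \mu^*=\tfrac12(p+y),\qquad \mu^0=2p-y .
\]
The action set
\[
A=\bigl(\Delta(\Omega)\times\{0\}\bigr)\cup\{(\mu^*,1)\}\cup\{(\delta_k,-2^{-k}):k\in\N\}
\]
is compact, since $(\delta_k,-2^{-k})\to(\delta_\infty,0)$. The payoffs
\[
u(\nu,v)=v,\qquad u_R(\omega,(\nu,v))=-\sum_{k\in\N}2^{-k}\bigl(\nu(k)-\delta_\omega(k)\bigr)^2
\]
are continuous, since each $\{k\}$ is open and closed. The best replies to $\mu$ are the actions with $\nu=\mu$. Thus $\BV(\mu^*)=[0,1]$, $\BV(\delta_k)=[-2^{-k},0]$, and $\BV=\{0\}$ elsewhere.

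A positive cheap-talk payoff exists only at $\mu^*\ne p$, so $\VV_{CT}(p)=0$. A given negative number lies in only finitely many of the sets $\BV(\delta_k)$, so negative cheap-talk payoffs exist only at finitely supported beliefs. Directional improvability would thus require $\mu^*=(1-\lambda)p+\lambda\mu^-$ with $\mu^-$ finitely supported. This is impossible, because $\mu^*(k)/p(k)=\tfrac12+\tfrac32\,2^{-k}$ is not eventually constant.

Finally, let $(\mu,v)$ equal $(\mu^*,1)$ with probability $1/3$, $(\mu^0,0)$ with probability $1/6$, and $(\delta_k,-2^{-k})$ with probability $p(k)/2$ for each $k$. Then
\[
\E[\mu]=\frac{p+y}{6}+\frac{2p-y}{6}+\frac p2=p,
\qquad
\E[v\mu]=\frac{p+y}{6}-\frac y6=\frac p6 .
\]
By the extension of Theorem~\ref{thm:impl} in Proposition~\ref{prop:extend}, $\VV_{MD}(p)\ge1/6>0$.
\end{proof}

\end{document}
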